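# The extrapolation length of a Poisson point cloud and higher-order convergence of its Dirichlet spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Venkatraman bounded the error in the $k$-th Dirichlet eigenvalue of a supercritical Poisson point cloud of size $L$ by $C\lambda_k^{3/2}/L$, with an extra factor $\sqrt{\log L}$ in the plane. We show that the leading bias is a deterministic displacement of the boundary, and we bound the remainder uniformly in $k$. For $d\ge3$ the error is at most $C\lambda_k/L+L^{\varepsilon}\lambda_k^2/L^2$, and the first term has a matching lower bound. For $d=2$ and fixed $k$, the error multiplied by $L$ converges in law.

## 1. Setting and results

Let $\eta$ be a Poisson process on $\mathbb R^d$, $d\ge2$, of intensity $\alpha>\alpha_c(d)$. Join points at distance at most $1$. Let $V$ be the infinite cluster and $\theta$ its density, and put
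$$Hf(x)=\sum_{y\sim x}(f(x)-f(y)),\qquad \mathcal E(f)=(f,Hf).$$
Let $U$ be a bounded $C^{1,1}$ domain, $U_r=\{x\in U:\operatorname{dist}(x,\partial U)>r\}$, and $D=LU_{2/L}$. Let $\lambda_{L,k}$ be the eigenvalues of $L^2H$ on $V\cap D$, with zero values on $V\setminus D$. This is the model of [AV1]; see the end of Section 2.

Let $\sigma$ be the effective diffusivity, defined in Section 2, and let $\lambda_k(O)$ be the Dirichlet eigenvalues of $-\sigma\Delta$ on $O$. Write $\lambda_k=\lambda_k(U)$, and let $\gamma_k$ be its distance to the nearest distinct eigenvalue. An event holds *with overwhelming probability* (w.o.p.) if it has probability at least $1-\exp(-L^s)$ for some $s>0$ and all large $L$.

### Previous results

The best result I know for this model is [AV1, Theorem 1.2]. It states that, for $L=3^m$ above a random scale with stretched exponential tails,
$$|\lambda_{L,k}-\lambda_k|\le C\lambda_k^{3/2}/L, \tag{1}$$
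with an extra factor $\sqrt{\log L}$ if $d=2$, provided the right side is small compared with $\lambda_k$. The $L^2$ error of eigenvectors is bounded by the same quantity divided by $\gamma_k$. The bound (1) matches the periodic result of Kenig, Lin and Shen [KLS].

First-order eigenvalue corrections are known in periodic media; see Prange [Pr], Zhuge [Z] and their references. For uniformly elliptic random media, Duerinckx [D] proved rates and a central limit theorem for simple eigenvalues, and Bella, Fischer, Josien and Raithel [BFJR] proved decay of half-space boundary layers. Central limit theorems for graph Laplacians of diverging degree on closed manifolds are in [LGLS, BP].

### New results

**Theorem 1.** There is a constant $\beta=\beta(d,\alpha)\ge3/2$ with the following property. Put
$$\tau_k=\frac{\lambda_k}{L^2}+\frac{\lambda_k^{(d-1)/4}}{L^{d/2}}+\frac1{L^{3/2}}.$$
For every $\varepsilon>0$, w.o.p., the following hold for all $k$ with $\lambda_k\le L^{2-\varepsilon}$.

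(a) $|\lambda_{L,k}-\lambda_k(U_{\beta/L})|\le L^\varepsilon\tau_k\lambda_k$.

(b) If $d\ge3$, then, with $c,C>0$ depending only on $d,\alpha,U$,
$$c\frac{\lambda_k}{L}-L^\varepsilon\frac{\lambda_k^2}{L^2}\ \le\ \lambda_{L,k}-\lambda_k\ \le\ C\frac{\lambda_k}{L}+L^\varepsilon\frac{\lambda_k^2}{L^2}.$$

(c) If $v$ is an eigenvector for $\lambda_{L,k}$ with $L^{-d}\sum v^2=1$, then some $\bar u$ in the eigenspace of $\lambda_k$ satisfies
$$\Big(L^{-d}\sum_{x\in V\cap D}|v(x)-\bar u(x/L)|^2\Big)^{1/2}\le L^\varepsilon\,(\tau_k+L^{-1})\,\frac{\lambda_k}{\gamma_k}.$$

**Theorem 2.** Fix an eigenvalue $\lambda=\lambda_k=\dots=\lambda_{k+m-1}$ of multiplicity $m$. On its eigenspace in $L^2(U)$, let $\mathsf B(\bar u)=\sigma\int_{\partial U}(\partial_n\bar u)^2$. Put $\Lambda_L=(\lambda_{L,k+i}-\lambda)_{0\le i<m}$, and write $\operatorname{eig}$ for the ordered eigenvalues of a quadratic form.

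(a) If $d\ge3$, then for each $\varepsilon>0$, w.o.p., $\Lambda_L=L^{-1}\beta\operatorname{eig}(\mathsf B)+O(L^{-3/2+\varepsilon})$.

(b) If $d=2$, then $L\Lambda_L$ converges in law to $\operatorname{eig}(\beta\mathsf B+\mathsf G)$. Here $\mathsf G$ is a centered Gaussian form with $\operatorname{Var}\mathsf G(\bar u)>0$ for $\bar u\ne0$.

(c) If $d=3$ and $m=1$, there are deterministic $c_L$ such that $L^{3/2}(\lambda_{L,k}-c_L)$ converges in law to a nondegenerate Gaussian.

Thus for $d\ge3$ and $\lambda_k\le L^{1-\varepsilon}$ the error is positive and of exact order $\lambda_k/L$. The power $3/2$ in (1), described as sharp in [AV1], is therefore not sharp. In every dimension, Theorem 1 improves both the eigenvalue and the eigenvector bound by a power of $L$ when $L^\varepsilon\le\lambda_k\le L^{2-\varepsilon}$. For fixed $k$, the planar error is $O(1/L)$ in probability, and the exponent $3/2$ in Theorem 2(a) is optimal for $d=3$.

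I do not claim that this exponent is optimal for $d\ge4$. Unlike [AV1], I do not treat nonsmooth convex domains or the range $\lambda_k>L^{2-\varepsilon}$.

**Method.** We compose continuum eigenfunctions with harmonic coordinates that map the discrete boundary into the continuum boundary. The Rayleigh–Ritz error of this trial space is of second order. We then compute the mean of the Ritz form and bound its fluctuations on spectral windows.

The coordinates are a version of the Dirichlet correctors of Avellaneda–Lin and [KLS]. The use of mixed Green function gradients for concentration follows Gloria and Otto. The martingale argument follows Penrose's method for stabilizing functionals; see [BFK] for a related use on eigenvalues. The name *extrapolation length* for $\beta$ comes from transport theory.

## 2. Conventions and inputs

Fix a small $\varepsilon_0>0$ and put $\rho=L^{\varepsilon_0}$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le\rho^CY$ w.o.p., with an exponent $C$ depending only on $d$. This absorbs constants and logarithms, and permits polynomial union bounds. When a bound concerns arbitrary functions or domains, the event does not depend on them. At the end we take $\varepsilon_0=\varepsilon/C(d)$.

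Write $\langle x\rangle=1+|x|$, $Q_z=z+[0,1)^d$ and $|\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|$. Norms on $V$ use counting measure. Let $t(x)$ be the signed distance to $\partial D$, positive in $D$. On $\{|t|\le cL\}$ the normal $n=\nabla t$ is $C/L$-Lipschitz.

We use three results on the cluster. Here $\eta_*(B)$ is the largest cluster in $B$, and $X=\mathcal O_s(K)$ means $\mathbb E\exp((X/K)^s)\le2$.

**(I1)** (Penrose, Penrose–Pisztora; [AV2, Proposition 2.2].) Let $Q$ be a cube of side $r=3^j$. With probability at least $1-Ce^{-cr}$, the graph $\eta\cap Q$ has exactly one component of diameter greater than $r/100$, and it comes within $r/100$ of every point of $Q$.

**(I2)** [AV2, Theorem 1.1]. There is $\mathcal X=\mathcal O_s(C)$ such that, if $\mathcal X\le r\le R/2$ and $f$ is harmonic in $\eta_*(B_R)$, then
$$r^{-d}\sum_{x\sim y\in\eta_*(B_r)}(f(x)-f(y))^2\le CR^{-d-2}\inf_c\sum_{\eta_*(B_R)}(f-c)^2.$$

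**(I3)** [AV2, Theorem 1.2 and its $L^2$ form in Section 7]. There is $\phi:V\to\mathbb R^d$, stationary modulo constants, such that $\psi(x)=x+\phi(x)$ is harmonic and
$$\inf_cR^{-d}\sum_{\eta_*(B_R)}|\phi-c|^2=\mathcal O_s(C\log R)\qquad(R\ge2).$$

Apply (I1) to overlapping and nested cubes, and use Poisson tails. W.o.p., throughout $B_{L^3}$:

**(G)** Unit balls contain at most $\rho$ points, balls of radius $\rho$ meet $V$, and finite components have diameter at most $\rho$. Any $x,y\in V$ are joined by a path in the $C\rho$-neighborhood of the segment $[x,y]$.

In particular $V\cap B_{R/2}\subset\eta_*(B_R)\subset V$ for $R\ge\rho^C$. If $f$ is harmonic on $V\cap B_R(x)$ and $1\le R\le CL$, then
$$|f(x)|+R|\nabla f|(x)\prec R^{-d/2}\|f\|_{2,B_{R+1}(x)}. \tag{2}$$
The gradient bound follows from (I2), applied at all lattice points. The bound on $f(x)$ follows by summing gradients along a path to a minimizer of $|f|$ in $B_{R/2}(x)$.

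Normalize $\phi$ to have mean zero on $V\cap B_{L^2}$. Telescoping (I3) over dyadic balls gives
$$\phi\prec1\quad\text{on }B_{2L^2}. \tag{3}$$
By (I2), $\phi$ is unique modulo constants, so it is equivariant under all isometries.

Let $\mathbb P^x$ be the law of $\eta\cup\{x\}$ conditioned on $x\in V$. Campbell's formula reads $\mathbb E\sum_{x\in V}F(x)=\theta\int\mathbb E^xF(x)\,dx$. Define $\sigma$ by
$$a(x)=\tfrac12\sum_{y\sim x}(\psi(y)-\psi(x))^{\otimes2},\qquad \mathbb E^0a(0)=\sigma I.$$
The matrix is scalar by isotropy, and $\sigma>0$ because $\psi$ is not constant.

**Expectations.** Every variable whose expectation we take satisfies a crude bound $\|X\|_{L^p(\mathbb P)}\le(pL)^{C'}$. This follows from Poisson tails, the maximum principle, and (3) at all larger scales. For such $X$ and deterministic $Y\ge L^{-C'}$, the inequalities of Hölder and Markov show that $X\prec Y$ is equivalent to $\|X\|_{L^p}\le\rho^CY$ for $p\le L^s$ and some $s>0$. Hence $\prec$ bounds pass to expectations and conditional expectations.

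The bounds of Sections 2 and 3 hold for all centers simultaneously. By Campbell's formula on a unit ball, they also hold under $\mathbb P^x$.

**Functional inequalities.** For $f$ on $V$, give each lattice point the value at its nearest vertex and interpolate multilinearly. Call the result $\hat f$. By (G), for $x\in V$ and $|x-y|\le\rho$,
$$|f(x)-\hat f(y)|+|\nabla\hat f(y)|\le C\sum_{V\cap B_{C\rho}(y)}|\nabla f|.$$
The Euclidean Sobolev and Hardy inequalities therefore give, for $f$ supported in $B_{CL}$, $\zeta$ supported in $D$, and $r\ge1$,
$$\|f\|_{d/(d-1)}\prec\|\nabla f\|_1,\qquad \|f\|_{2,B_r(x)}\prec r\,\mathcal E(f)^{1/2},\qquad \|\zeta/\langle t\rangle\|_2\prec\mathcal E(\zeta)^{1/2}. \tag{4}$$
For $d=2$ the middle bound absorbs a logarithm.

In [AV1] only the largest component of $V\cap LU$ is kept. By (G) it contains all vertices with $t\ge C\rho$. By (4), the other components carry only eigenvalues of $H$ of size at least $\rho^{-C}$. So the two conventions agree w.o.p. in our spectral range.

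## 3. Averaging and Green functions

**Lemma 1.** For $f$ on $V$ and Lipschitz $F$ on $\mathbb R^d$, both supported in $B_{CL}$,
$$\sum_V(a-\sigma I)f\prec\|\nabla f\|_1,\qquad \sum_VF-\theta\int F\prec\sum_{z\in\mathbb Z^d}\sup_{B_d(z)}|\nabla F|.$$

*Proof.* Let $\xi(z)$ be $\#(V\cap Q_z)-\theta$ or an entry of $\sum_{V\cap Q_z}(a-\sigma I)$. It is centered and $\prec1$.

Up to $O_\prec(1/r)$, it is determined by $\eta\cap B_r(z)$. Indeed, for $r\ge\rho^C$ this configuration determines $V\cap B_{3r/4}(z)$, by (G). The harmonic extension of the identity map into $V\cap B_{r/2}(z)$ differs from $\psi$ by $O_\prec(1)$, by (3) and the maximum principle. By (2), their gradients near $z$ differ by $O_\prec(1/r)$.

So $\xi_r(z)=\mathbb E[\xi(z)\mid\eta\cap B_r(z)]$ satisfies $\xi-\xi_r\prec1/r$. The field $\xi_{2r}-\xi_r$ is centered and $4r$-dependent. Split a lattice cube of side $R\ge r$ into $O(r^d)$ classes of independent variables. The Marcinkiewicz–Zygmund inequality bounds the average of this field over the cube by $O_\prec(r^{-1}(r/R)^{d/2})=O_\prec(1/R)$. The same holds for $\xi_1$. Summing over dyadic $r$, all averages of $\xi$ over cubes of side $R$ are $\prec1/R$.

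Let $\Pi_j$ average over dyadic cubes of side $2^j$. For a lattice function $g$ supported in $B_{CL}$, and $2^{j_0}\asymp L$,
$$\sum\xi g=\sum_{j<j_0}\sum(\Pi_j\xi)(\Pi_jg-\Pi_{j+1}g)+\sum(\Pi_{j_0}\xi)g\prec\|\nabla g\|_1,$$
because $\|\Pi_jg-\Pi_{j+1}g\|_1\le C2^j\|\nabla g\|_1$ and $\|g\|_1\le CL\|\nabla g\|_1$. Take $g=\hat f$ or $g=F$. The error from replacing $f$ or $F$ on $Q_z$ by $g(z)$ obeys the claimed bounds. ∎

Call an open set $O\subset B_{CL}$ *admissible* if it has an exterior tangent ball of radius $c_0L$ at each boundary point. For suitable $c_0$, the set $D$ and its intersections with open convex sets are admissible. Let $d_O=\operatorname{dist}(\cdot,O^c)$, and let $G_O$ be the Dirichlet Green function of $H$ on $V\cap O$, extended by zero.

**Lemma 2.** Let $O$ be admissible, $y\sim y'$, and $g=G_O(\cdot,y)-G_O(\cdot,y')$. For $x\in V\cap O$,
$$|\nabla g|(x)\prec\langle x-y\rangle^{-d},\qquad g(x)\prec\min\{\langle d_O(x)\rangle,\langle x-y\rangle\}\,\langle x-y\rangle^{-d}.$$

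*Proof.* We first show that if $f$ vanishes off $O$ and is harmonic on $V\cap O\cap B_R(x)$, with $1\le R\le CL$, then
$$|\nabla f|(x)+\frac{|f(x)|}{\langle d_O(x)\rangle}\prec\frac1R\max_{B_{R+1}(x)}|f|. \tag{5}$$
We may assume $\rho^C\le R\le c_0L$ and, by (2), $d_O(x)\le R/10$. Let $x_0$ be a nearest boundary point, $r=R/2$, and $B_r(y_0)$ the exterior ball at $x_0$. Put
$$\omega_0(z)=1-(r/|z-y_0|)^d.$$
Then $\Delta\omega_0<0$, $\omega_0(x_0)=0$ and $\omega_0\ge0$ on $O$. Since the exterior ball can be enlarged to radius $2r$, we have $|z-y_0|^2\ge r^2+|z-x_0|^2/2$ on $O$. Thus $\omega_0\ge1/3$ on $O\setminus B_r(x_0)$.

On $S=V\cap O\cap B_r(x_0)$, Taylor's formula and $H\psi=0$ give
$$H(\omega_0\circ\psi)=-\sigma\Delta\omega_0+q,\qquad q=-(a-\sigma I):\nabla^2\omega_0+O_\prec(r^{-3}).$$
By Lemma 1 and (4), $(q,\zeta)\prec r^{-2}\|\nabla\zeta\|_1$ for $\zeta$ supported in $S$.

Let $H\chi=q$ on $S$, with $\chi=0$ elsewhere. We bound $\chi$ by Stampacchia's truncation. For $s\ge0$ put $\chi_s=(\chi-s)_+$ and $N(s)=\#\{\chi>s\}$. Testing with $\chi_s$ gives
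$$\|\nabla\chi_s\|_1^2\prec N(s)\mathcal E(\chi_s)\prec N(s)r^{-2}\|\nabla\chi_s\|_1.$$
By (4), $I(s)=\|\chi_s\|_1$ satisfies $I\le KN^{1+1/d}$ with $K\prec r^{-2}$. Since $I'=-N$, integration yields $\max\chi\le(d+1)KN(0)^{1/d}\prec1/r$. The same holds for $-\chi$.

Hence $\omega_0\circ\psi-\chi+\rho^C/r$ is superharmonic on $S$. It is nonnegative on the outer neighbors of $S$, and at least $1/3$ on those in $O$. The maximum principle gives $f(z)\prec\langle z-x_0\rangle r^{-1}\max_{B_{R+1}(x)}|f|$ on $S$. This proves (5), using (2) on $B_{d_O(x)}(x)$ when $d_O(x)\ge1$.

Next, $G_O\le G:=G_{B_{C'L}}$ for a large $C'$. By (4), the compression of $G$ to a ball of radius $r\ge1$ has norm $\prec r^2$. In particular $G\prec1$. For $|x-y|\ge9$, apply (2) in $x$ to $GF$, where $F$ is supported in $B_{r+1}(y)$ and $r=|x-y|/3$. This gives $\|G(x,\cdot)\|_{2,B_{r+1}(y)}\prec r^{2-d/2}$. Applying (2) in $y$, we get $G_O(x,y)\prec\langle x-y\rangle^{2-d}$. Now apply (5) once in each variable. ∎

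## 4. Harmonic coordinates and the constant $\beta$

Fix $b\ge0$ and put $\Omega=LU_{b/L}$, so that $\partial\Omega=\{t=b-2\}$. The projection onto $\partial\Omega$ is $\pi(y)=y-(t(y)+2-b)n(y)$.

Let $\bar V$ consist of $V\cap D$ and its neighbors. Let $\Psi:\bar V\to\mathbb R^d$ be harmonic on $V\cap D$ and equal to $\pi$ on $\bar V\setminus D$. Put $w=\psi-\Psi$. By the maximum principle, (3) and (2),
$$w\prec1,\qquad |\nabla w|\prec\langle t\rangle^{-1}\ \text{ on }V\cap D. \tag{6}$$

**Lemma 3.** Resample $\eta$ in $Q_z$, and mark the new objects with primes. The clusters agree outside $B_{C\rho}(z)$. Outside $B=B_{2C\rho}(z)$, the function $f=\Psi'-\Psi$ satisfies
$$|\nabla f|(x)\prec\langle x-z\rangle^{-d},\qquad f(x)\prec\min\{\langle t(x)\rangle,\langle x-z\rangle\}\,\langle x-z\rangle^{-d}.$$

*Proof.* A vertex outside $Q_z$ belonging to only one of the clusters lies, in the other configuration, in a finite component that comes within distance $1$ of $Q_z$. So the first claim follows from (G).

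Set $f=0$ in $B$ and off $D$. On $V\cap D$, the function $Hf$ is $\prec1$ and supported in the concentric ball $2B$. If $3B\subset D$, its sum is zero, because $\Psi$ and $\Psi'$ both have zero flux out of $2B$. Otherwise there is a vertex outside $D$ within $O(\rho)$ of $z$. In either case, for a suitable vertex $y_0$ within $O(\rho)$ of $z$,
$$f=\sum_{y\in V\cap D\cap2B}\big(G_D(\cdot,y)-G_D(\cdot,y_0)\big)Hf(y).$$
Telescope along paths from $y_0$ to $y$ and apply Lemma 2. ∎

For $x\in V\cap D$ with $t=t(x)\le cL$, put $n=n(x)$, $x_0=x-tn$, and
$$\Upsilon(x;O,f)=\frac12\sum_{y\sim x}(f(y)-f(x))^2+\frac12\sum_{y\sim x,\ y\notin O}\Big[(f(y)-f(x))^2-\big(n\cdot(\psi(y)-\psi(x))\big)^2\Big].$$
Set $K(x)=\mathbb E^x\Upsilon(x;D,n\cdot w)$.

We compare this with the half-space $\mathbb H=\{y:(y-x_0)\cdot n>0\}$. For $R\ge2t$, let $w_R$ be harmonic on $V\cap\mathbb H\cap B_R(x)$ and equal to $n\cdot\phi(y)+\min\{(y-x_0)\cdot n,0\}$ elsewhere. Adding a constant to $\phi$ does not change $\Upsilon$. So, by invariance under isometries,
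$$K_R(t)=\mathbb E^x\Upsilon(x;\mathbb H,w_R)$$
depends only on $R,t,d,\alpha$.

**Lemma 4.** The limit $\kappa=\lim_{R\to\infty}\int_0^{R/2}K_R(t)\,dt$ exists, and $\kappa\ge-\sigma/2$. For $x_0\in\partial D$ and $1\le r\le cL$,
$$\int_0^rK(x_0+tn)\,dt=\kappa+O_\prec(r^{-1}+L^{-1/2}).$$

*Proof.* Take $R=\sqrt L$ and $t\le R/2$. As in (6), $|\nabla w_R|(x)\prec\langle t\rangle^{-1}$. The function $f=n\cdot w-(2-b)-w_R$ is harmonic on the admissible set $O=D\cap\mathbb H\cap B_R(x)$, and $f\prec1$ on its outer neighbors. Represent $f$ by its boundary values and use Lemma 2:
$$|\nabla f|(x)\prec\sum_y\langle x-y\rangle^{-d}|f(y)|.$$
Here $y$ runs over the outer neighbors, which are of three kinds.

- Those outside $B_R(x)$ contribute $O_\prec(R^{d-1}R^{-d})$.
- Those outside $D\cup\mathbb H$ lie within $1$ of $\partial\mathbb H$. By the formula for $\pi$, they satisfy $|f(y)|\le C|y-x_0|^2/L$. They contribute $O_\prec(R/L)$.
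- The others lie in $D\triangle\mathbb H$, where $|(y-x_0)\cdot n|\le C|y-x_0|^2/L$. Their expected contribution is $\prec\int_{(D\triangle\mathbb H)\cap B_R(x)}\langle x-y\rangle^{-d}dy\le CR/L$.

Thus $\mathbb E^x|\nabla f|(x)\prec1/R$, and $K(x)-K_R(t)\prec R^{-1}\langle t\rangle^{-1}$.

For $R\le R'\le2R$, the same argument applies to $w_{R'}-w_R$ on $\mathbb H\cap B_R(x)$, and only the first kind contributes. It gives $K_{R'}-K_R\prec R^{-1}\langle t\rangle^{-1}$. Also $K,K_R,K_{R'}\prec\langle t\rangle^{-2}$. Integrating in $t$ and summing over dyadic $R$ proves that the limit exists, with error $R^{-1+C\varepsilon_0}$. The stated estimate follows.

Finally, the only negative term of $\Upsilon$ integrates to
$$-\frac12\mathbb E^0\sum_{y\sim0}(y\cdot n)_-\big(n\cdot(\psi(y)-\psi(0))\big)^2.$$
By reflection symmetry we may replace $(y\cdot n)_-$ by $|y\cdot n|/2\le1/2$. So this term is at least $-\sigma/2$. ∎

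Define
$$\boxed{\ \beta=2+\kappa/\sigma\ \ge\ 3/2.\ }$$

## 5. The trial space

From now on $b\in\{0,\beta\}$, and $A=-\sigma\Delta$ is the Dirichlet operator on $\Omega$. Let $\mu$ be its $k$-th eigenvalue and $\ell=\mu^{-1/2}$ the wavelength. We assume $\rho^{C_1}\le\ell\le CL$, with $C_1(d)$ large.

Put $M=\rho^{C_0}$, where $C_0(d)$ is chosen in Lemma 6. Let $W$ be the spectral subspace $\{A\le M\mu\}$, and let $W_h\subset W$ be the window $\{|A-\mu|\le h\mu\}$, for $0\le h\le2M$. For $u\in W$ put
$$[u]_x^2=\ell^{-d}\sum_{i=0}^{d+3}\ell^{4i}\|\Delta^iu\|^2_{L^2(\Omega\cap B_{3\ell}(x))},\qquad \omega=\ell^{-1}+\langle t\rangle^{-1},\qquad \mathcal B(u)=\sigma\int_{\partial\Omega}(\partial_nu)^2.$$
By Fubini, for sums over $V$ or $\mathbb Z^d$ and for integrals,
$$\sum_x[u]_x^2\prec\|u\|^2,\qquad \sum_x\omega(x)[u]_x^2\prec\ell^{-1}\|u\|^2. \tag{7}$$

**Regularization.** Each $\Delta^iu$ vanishes on $\partial\Omega$, and $\Omega/\ell$ is uniformly $C^{1,1}$. Iterate the local $W^{2,p}$ estimates [GT, Theorems 9.11 and 9.13] with Sobolev embedding. On $\Omega\cap B_{2\ell}(x)$ this bounds $\ell^{2i}|\Delta^iu|$, for $i\le3$, by $C[u]_x$. It also bounds the rescaled $W^{2,p}$ norms of $u$ and $\ell^2\Delta u$ by $C_p[u]_x$. Take $p=d/\varepsilon_0$, so that $\ell^{d/p}\prec1$.

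Extend $u$ by the usual linear $W^{2,p}$ extension, using local reflections glued at scale $c\ell$. Convolve with a fixed radial mollifier supported in $B_1$, and call the result $\tilde u$.

By Morrey's inequality, on balls of radius $r\in[1,c\ell]$ centered in $B_\ell(x)$, the extension differs from an affine function by $O_\prec(r^2\ell^{-2}[u]_x)$. Use this with $r\prec1$ near $\partial\Omega$. Elsewhere, combine it with interior estimates at radius $r=c/\omega$. At every point of $B_\ell(x)$ within distance $O_\prec(1)$ of $\Omega$, we obtain
$$\tilde u\prec\frac{[u]_x}{\ell\omega},\qquad \nabla\tilde u\prec\frac{[u]_x}{\ell},\qquad \nabla^{2+j}\tilde u\prec\frac{\omega^j[u]_x}{\ell^2}\quad(j=0,1,2), \tag{8}$$
with $\omega$ evaluated at that point. In $\overline\Omega$ we also have $\tilde u-u\prec\ell^{-2}[u]_x$ and $\nabla\tilde u-\nabla u\prec\ell^{-2}\omega[u]_x$.

**Lemma 5.** For $u\in W_h$,
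$$\mathcal B(u)\prec\ell^{-3}(h+\ell/L)\|u\|^2,\qquad [u]_x^2\prec\ell^{-d}(h+\ell/L)\|u\|^2.$$

*Proof.* Let $\|u\|=1$ and $f=(A-\mu)u/\sigma$. Then $\|f\|\le Ch\ell^{-2}$ and $\|\nabla u\|\prec\ell^{-1}$. For smooth $q$, the Rellich–Morawetz identity with inner normal $n$ is
$$\int f(2\nabla q\cdot\nabla u+u\Delta q)=2\int\nabla^2q(\nabla u,\nabla u)-\frac12\int u^2\Delta^2q+\int_{\partial\Omega}\partial_nq\,(\partial_nu)^2.$$
Choosing $q$ with $\partial_nq\ge1$ and $|\nabla^jq|\le CL^{1-j}$ gives the first bound.

Now take $q(y)=(r^2+|y-x|^2)^{1/2}$, with $r$ a large constant times $\ell$. Then $|\nabla q|\le1$, $|\Delta q|\le d/r$, $\nabla^2q\ge r^2q^{-3}I$ and $|\Delta^2q|\le Cq^{-3}$. Integration by parts gives
$$\int q^{-3}|\nabla u|^2\ge(\mu/\sigma-Cr^{-2})\int q^{-3}u^2-r^{-3}\|f\|.$$
The identity and the first bound now yield $\int q^{-3}u^2\prec\ell^{-3}(h+\ell/L)$. Apply this to each $\Delta^iu\in W_h$. ∎

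Define $Ju=\tilde u\circ\Psi$ on $V\cap D$, and $Ju=0$ elsewhere. Lemma 1 for $F=u^21_\Omega$, together with (7) and (8), gives
$$\|Ju\|^2=\theta\|u\|^2\big(1+O_\prec(\ell^{-1})\big). \tag{9}$$
In particular $J$ is injective.

At $y\in\bar V\setminus D$ we have $\Psi(y)\in\partial\Omega$, so $\tilde u(\Psi(y))\prec\ell^{-2}[u]_y$. Away from the boundary, mollification commutes with $A$. Taylor's formula, $H\Psi=0$, (6) and (8) therefore give, on $V\cap D$,
$$HJu-JAu=-(a-\sigma I):\nabla^2\tilde u+O_\prec(\ell^{-2}\omega[u]_x).$$
By Lemma 1, for $\zeta$ supported in $V\cap D$,
$$(HJu-JAu,\zeta)\prec\ell^{-2}\sum_x[u]_x\big(|\nabla\zeta|+\omega|\zeta|\big)(x). \tag{10}$$
The same argument proves (10) with $H(\tilde u\circ\psi)$ in place of $HJu$.

**Lemma 6.** If $\zeta$ is supported in $V\cap D$ and orthogonal to $JW$, then
$$\mu\|\zeta\|^2\le\tfrac14\mathcal E(\zeta),\qquad \mathcal E(Ju,\zeta)\prec\ell^{-2}\|u\|\,\mathcal E(\zeta)^{1/2}\quad(u\in W).$$

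*Proof.* Put $F=\min\{d_\Omega,1\}\hat\zeta\in H^1_0(\Omega)$. Then $\|F\|\prec\|\zeta\|$, and Hardy's inequality gives $\|\nabla F\|+\|F-\hat\zeta\|\prec\mathcal E(\zeta)^{1/2}$. The projection $u$ of $F$ onto $W$ satisfies $\|F-u\|\le C\ell M^{-1/2}\|\nabla F\|$.

Extend $u$ by zero. For $x\in V\cap D$ and $y\in B_1(x)$ write
$$\zeta(x)-Ju(x)=\big(\zeta(x)-\hat\zeta(y)\big)+\big(\hat\zeta-u\big)(y)+\big(u(y)-Ju(x)\big).$$
The last term is $\prec\ell^{-1}[u]_x$. Square, average over $y$ and sum over $x$:
$$\|\zeta\|\le\|\zeta-Ju\|\le\rho^C(1+\ell M^{-1/2})\mathcal E(\zeta)^{1/2}+\rho^CM^{d+3}\ell^{-1}\|\zeta\|.$$
Here $C$ does not depend on $C_0$. Taking $C_0=2C+2$ and then $C_1$ large proves the first claim. The second follows from $(JAu,\zeta)=0$, (10), (7), (4) and the first claim. ∎

**Lemma 7.** Let $\mu'\le2\mu$ and $\tau\ge\ell^{-2}$. Suppose that $\mathcal E(Ju)-\mu'\|Ju\|^2$ is at most $O_\prec(\tau\mu)\|u\|^2$ on a $j$-dimensional subspace of $W$. Suppose it is at least $-O_\prec(\tau\mu)\|u\|^2$ on a subspace of codimension $j-1$. Then $L^{-2}\lambda_{L,j}-\mu'\prec\tau\mu$.

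*Proof.* The upper bound follows from the min–max principle and (9). For the lower bound, consider $v=Ju+\zeta$, with $u$ in the second subspace and $\zeta\perp JW$. These $v$ form a space of codimension $j-1$. By Lemma 6 and (9),
$$\mathcal E(v)-\mu'\|v\|^2\ge-O_\prec(\tau\mu)\|u\|^2-O_\prec(\ell^{-2})\|u\|\mathcal E(\zeta)^{1/2}+\tfrac12\mathcal E(\zeta)\ge-O_\prec(\tau\mu)\|v\|^2.$$
Apply min–max again. ∎

## 6. Mean and fluctuations of the Ritz form

Define a random quadratic form $P$ on $W$ by
$$\theta^{-1}\big(\mathcal E(Ju)-\mu\|Ju\|^2\big)=(u,(A-\mu)u)+P(u).$$

**Proposition 8.** For $u\in W_h$ with $\|u\|=1$,
$$\mathbb EP(u)=\big(\beta-b+O_\prec(L^{-1/2})\big)\mathcal B(u)+O_\prec(\ell^{-4}+h\ell^{-3}).$$

*Proof.* By (7), pointwise errors $O_\prec(\ell^{-3}\omega[u]_x^2)$ sum to $O_\prec(\ell^{-4})$. We call such errors negligible.

Put $v=\tilde u\circ\psi$ and $g=v-Ju$ on $\bar V$, so that $g=v$ off $D$. Let $\mathcal E_D$ be the energy of the edges touching $D$. Let $\sum_\partial$ run over edges $xy$ with $x\in D$ and $y\notin D$, and put $\Gamma(v)(x)=\frac12\sum_{y\sim x}(v(y)-v(x))^2$. Summation by parts gives
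$$\mathcal E_D(v)=\sum_D\Gamma(v)+\tfrac12\sum_\partial(v(y)-v(x))^2,$$
$$2\mathcal E_D(v,g)=2(Hv,g1_D)+\sum_\partial(v(y)-v(x))^2-\sum_DH(v^2).$$
Hence $\mathcal E(Ju)-\mu\|Ju\|^2=I_1+I_2+I_3$, where
$$\begin{aligned}
I_1&=\sum_{V\cap D}\big(\Gamma(v)+H(v^2)-\mu v^2\big),\\
I_2&=\mathcal E_D(g)-\tfrac12\sum_\partial(v(y)-v(x))^2,\\
I_3&=-2\big((H-\mu)v,g1_D\big)-\mu\|g1_D\|^2.
\end{aligned}$$
For $x\in V\cap D$, and $y=x$ or $y\sim x$, Taylor's formula gives
$$g(y)=\nabla\tilde u(x)\cdot w(y)+O_\prec(\ell^{-2}[u]_x). \tag{11}$$

*The term $I_3$.* By (11) and (6), $g\prec\ell^{-1}[u]_x$ and $|\nabla(g1_D)|\prec\ell^{-1}\omega[u]_x$. On $V\cap D$,
$$(H-\mu)v=(Hv-JAu)+J(A-\mu)u-\mu g.$$
So (10), (9) and (7) give $I_3\prec\ell^{-4}+h\ell^{-3}$.

*The term $I_1$.* Apply Campbell's formula. Expand the summand at $x$ in the variables $\phi(x)$ and $\psi(y)-\psi(x)$, $y\sim x$. Since $H\psi=0$, it equals
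$$a:\nabla\tilde u\otimes\nabla\tilde u-a:\nabla^2(\tilde u^2)-\mu\tilde u^2+\mathcal R_x+O_\prec(\ell^{-3}\omega[u]_x^2).$$
Here $\mathcal R_x$ collects the cubic terms of $\Gamma(v)+H(v^2)$ and the linear term of $-\mu v^2$. It is odd in these variables, with deterministic coefficients $\prec\ell^{-3}[u]_x^2$. The bounds on the coefficients and the remainder follow from (8).

By the normalization of $\phi$, (G) and (3), the mean of $\phi$ over $V\cap B_{L^2}(x)$ is $\prec1/L$. Subtracting this mean from $\phi(x)$ changes $\mathcal R_x$ negligibly. After the subtraction, reflection through $x$ preserves $\mathbb P^x$ and reverses the sign of all the variables. So the odd term has mean zero, and
$$\theta^{-1}\mathbb EI_1=\int_D(\sigma|\nabla\tilde u|^2-\mu\tilde u^2)+2\sigma\int_{\partial D}\tilde u\,\partial_n\tilde u+O_\prec(\ell^{-4}).$$
The surface $\partial D$ lies at signed depth $2-b$ in $\Omega$. Up to negligible errors, the first integral is $(u,(A-\mu)u)-(2-b)\mathcal B(u)$, and the second term is $2(2-b)\mathcal B(u)$.

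*The term $I_2$.* By (11) and (6), vertices with $t>c\ell$ contribute $O_\prec(\ell^{-4})$. At the other vertices,
$$\nabla\tilde u(x)=\partial_nu(\pi x)\,n(x)+O_\prec(\langle t\rangle\ell^{-2}[u]_x).$$
Therefore
$$I_2=\sum_{x\in V,\ 0<t(x)\le c\ell}(\partial_nu(\pi x))^2\,\Upsilon(x;D,n(x)\cdot w)+O_\prec(\ell^{-4}).$$
Apply Campbell's formula in normal coordinates, whose Jacobian is $1+O(\langle t\rangle/L)$. Lemma 4 gives
$$\theta^{-1}\mathbb EI_2=\big(\kappa/\sigma+O_\prec(\ell^{-1}+L^{-1/2})\big)\mathcal B(u)+O_\prec(\ell^{-4}).$$
Since $\mathcal B(u)\prec\ell^{-3}$ and $2-b+\kappa/\sigma=\beta-b$, the proposition follows. ∎

By (G), quantities built from $\Psi$ are unchanged w.o.p. if $V$ is replaced by the set of points connected to the complement of a large ball $B_{CL}$. Up to errors smaller than any power of $L$, we may therefore treat them as functions of $O(L^d)$ independent unit cubes.

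We use the matrix Efron–Stein inequality [PMT, Theorem 4.2]. Let $S$ be a square-integrable symmetric matrix depending on independent variables. Let $S^z$ be obtained by resampling the $z$-th variable, and put $\mathbf V=\frac12\sum_z\mathbb E[(S-S^z)^2\mid\eta]$. Then, in Schatten norms and for integers $p\ge1$,
$$\big(\mathbb E\|S-\mathbb ES\|_{2p}^{2p}\big)^{1/2p}\le\sqrt{2(2p-1)}\,\big(\mathbb E\|\mathbf V\|_p^p\big)^{1/2p}.$$

**Proposition 9.** In operator norm on $W_h$,
$$P-\mathbb EP\prec\mu\big(\ell^{-2}+\ell^{-d/2}(h+\ell/L)^{1/2}\big).$$

*Proof.* Let $a^\Psi(x)=\frac12\sum_y(\Psi(y)-\Psi(x))^{\otimes2}$, summed over the edges $xy$ touching $D$. Put
$$\mathbf a=(a^\Psi,1),\qquad \bar{\mathbf a}=\theta(\sigma I,1),\qquad F=(\nabla\tilde u\otimes\nabla\tilde u,\,-\mu\tilde u^2),\qquad \Phi=\Psi-x.$$
The trapezoid rule on each edge, followed by Taylor's formula, gives
$$\mathcal E(Ju)-\mu\|Ju\|^2=\sum_{\bar V}\mathbf a\cdot(F+\Phi\cdot\nabla F)+O_\prec(\ell^{-4})\|u\|^2.$$

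We integrate the slowly varying part of $\Phi$ by parts. Let $\Phi_\ell$ be the mollification of $\hat\Phi$ at radius $\ell/2$, multiplied by $\min\{1,(t/\ell-1)_+\}$. Then $|\Phi_\ell|+\ell|\nabla\Phi_\ell|\prec1$. By (6) and Lemma 1,
$$\sum_{\bar V}\mathbf a\cdot(\Phi_\ell\cdot\nabla F)=-\int(\bar{\mathbf a}\cdot F)\operatorname{div}\Phi_\ell+O_\prec(\ell^{-4})\|u\|^2.$$
It thus suffices to bound the fluctuations of
$$S(u)=\sum_{\bar V}\mathbf a\cdot\big(F+(\Phi-\Phi_\ell)\cdot\nabla F\big)-\int(\bar{\mathbf a}\cdot F)\operatorname{div}\Phi_\ell.$$

Resampling $Q_z$ changes each of $\mathbf a(x)$, $\ell^{-1}(\Phi-\Phi_\ell)(x)$ and $\nabla\Phi_\ell(x)$ by $O_\prec(\langle x-z\rangle^{-d})$. For $\mathbf a$ this is the gradient bound of Lemma 3. For the other two there are two cases.

- If $|x-z|\le10\ell$ or $t(x)\le3\ell$, use the bound on $f$ in Lemma 3 and average it over $B_{\ell/2}(x)$.
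- Otherwise the cutoff equals $1$. Both changes then depend only on the oscillation of $f$ on $B_\ell(x)$, which is $\prec\ell\langle x-z\rangle^{-d}$.

The $O_\prec(1)$ vertices near $z$ are bounded individually. For the associated bilinear forms we get
$$(S-S^z)(u,u')\prec\mu\sum_{y\in\mathbb Z^d}\langle y-z\rangle^{-d}[u]_y[u']_y.$$
Bound $[u']_y$ by Lemma 5. Then use Young's convolution inequality and (7). On $W_h$ this gives
$$\sum_z\|(S-S^z)u\|^2\prec\mu^2\ell^{-d}(h+\ell/L)\|u\|^2.$$
Hence $\|\mathbf V\|\prec\mu^2\ell^{-d}(h+\ell/L)$. Since $\dim W$ is polynomial in $L$, the matrix Efron–Stein inequality with $p=\lfloor L^s\rfloor$ and $s$ small completes the proof. ∎

## 7. Proof of Theorem 1

Uniformly in $k$,
$$c\lambda_k/L\le\lambda_k(U_{\beta/L})-\lambda_k\le C\lambda_k/L. \tag{12}$$
The lower bound follows from $(1+cr)U_r\subset U$, scaling and $\beta>0$. The upper bound follows from a bi-Lipschitz map $U\to U_r$ along normals, with derivative $I+O(r)$. In particular $\ell\asymp L/\sqrt{\lambda_k}$. So $\lambda_k\le L^{2-\varepsilon}$ implies $\ell\ge\rho^{C_1}$ for small $\varepsilon_0$.

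Put
$$\tau=\ell^{-2}+\ell^{-d/2}(\ell/L)^{1/2}+L^{-3/2}+L^{-1}1_{b=0},\qquad \delta(h)=\tau+h/\ell+\ell^{-d/2}\sqrt h.$$
Thus $\tau\asymp\tau_k+L^{-1}1_{b=0}$. Propositions 8 and 9 and Lemma 5 show that $P$ has norm $\prec\mu\delta(h)$ on $W_h$. For $\tau\le h\le2M$ we have $\delta(h)\prec\sqrt{\tau h}$.

Let $h_j=2^j\tau$. Decompose $u=\sum_ju_j$, with $u_0\in W_{h_0}$ and $u_j\in W_{h_j}\ominus W_{h_{j-1}}$ for $j\ge1$. There are $O(\log L)$ terms. Put $\|u\|_*^2=\tau\|u\|^2+\mu^{-1}(u,|A-\mu|u)$. Then
$$P(u,u')\prec\mu\sum_{i,j}\delta(h_{\max(i,j)})\|u_i\|\|u_j'\|\prec\mu\sqrt\tau\,\big(\|u\|\|u'\|_*+\|u\|_*\|u'\|\big). \tag{13}$$

**(a)** By (13) and Young's inequality,
$$|P(u)|\le\tfrac12(u,|A-\mu|u)+O_\prec(\tau\mu)\|u\|^2.$$
We have $A\le\mu$ on the span of the first $k$ eigenfunctions, and $A\ge\mu$ on the orthogonal complement of the first $k-1$. Lemma 7 gives
$$L^{-2}\lambda_{L,k}-\mu\prec\tau\mu. \tag{14}$$
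Take $b=\beta$ and a union bound over the polynomially many $k$.

**(b)** For $d\ge3$ we have $\tau_k\le C(\ell^{-2}+L^{-1/2}\ell^{-1})$. Moreover,
$$\rho^CL^{-1/2}\ell^{-1}\le(\rho L)^{-1}+\rho^{2C+1}\ell^{-2}.$$
Combine this with (14), for $b=\beta$, and (12).

**(c)** Take $b=0$, rescale so that $\|v\|=1$, and write $v=Ju+\zeta$ with $\zeta\perp JW$. By (9), $\|u\|\le C$. Testing the eigenvalue equation with $\zeta$ and using Lemma 6 gives $\mathcal E(\zeta)^{1/2}\prec\ell^{-2}$ and $\|\zeta\|\prec\ell^{-1}$. Testing with $Ju'$ and using (14) gives
$$((A-\mu)u,u')+P(u,u')\prec\tau\mu\|u'\|.$$

The choice $u'=\operatorname{sgn}(A-\mu)u$ and (13) yield $\|u\|_*\prec\sqrt\tau$. Hence $\sum_i\delta(h_i)\|u_i\|\prec\tau$. The choice $u'=\operatorname{sgn}(A-\mu)u_j$ then yields $\|u_j\|\prec\delta(h_j)/h_j$ for $j\ge1$.

Put $g=\gamma_k/\lambda_k$. Cut-off plane waves show that every $\lambda'\ge1$ lies within $C\sqrt{\lambda'}$ of the Dirichlet spectrum on $U$. Thus $g\le C\lambda_k^{-1/2}=C\ell/L$. It follows that $\delta(g)\le C\tau$ and $\ell^{-1}\le C\tau/g$.

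If $g\le\tau$, take $\bar u=0$. Otherwise $u_0$ lies in the eigenspace, and for $j\ge1$ we have $u_j=0$ unless $h_j\ge g$. Since $\delta(h)/h$ decreases, $\|u-u_0\|\prec\tau/g$. Finally, $\|Ju_0-u_0\|_{2,D}\prec\ell^{-1}$ by (8). Hence $\|v-u_0\|_{2,D}\prec\tau/g$, which rescales to (c). ∎

## 8. Proof of Theorem 2

Take $b=0$. Now $\ell\asymp L$, and $P\prec\mu/L$ on all of $W$. Also $|A-\mu|\ge c\mu$ on the orthogonal complement of the eigenspace $W_0$.

Let $\nu$ be the $i$-th eigenvalue of $P|_{W_0}$, and let $u^0$ be the projection of $u$ onto $W_0$. By (9) and Young's inequality, $\theta^{-1}(\mathcal E(Ju)-(\mu+\nu)\|Ju\|^2)$ differs from
$$(u,(A-\mu)u)+P(u^0)-\nu\|u^0\|^2$$
by at most $\frac12(u,|A-\mu|u)+O_\prec(\mu L^{-2})\|u\|^2$. Diagonalize $P$ on $W_0$ and apply Lemma 7 with $j=k+i-1$. This gives
$$\Lambda_L=\operatorname{eig}(L^2P|_{W_0})+O_\prec(L^{-2}). \tag{15}$$
After rescaling, Proposition 8 reads
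$$L^2\,\mathbb EP|_{W_0}=\beta\mathsf B/L+O_\prec(L^{-3/2}).$$
Together with Proposition 9, this proves (a). Parts (b) and (c) follow from these two formulas and the next proposition.

**Proposition 10.** For $\bar u$ in the eigenspace put $u=L\bar u(\cdot/L)$ and $X(\bar u)=\mathcal E(Ju)-\mu\|Ju\|^2$. The form $L^{-d/2}(X-\mathbb EX)$ converges in law to a centered Gaussian form, which has positive variance at each $\bar u\ne0$.

Since $\|u\|^2=L^{d+2}\|\bar u\|^2$, this form is $\theta L^{2+d/2}(P-\mathbb EP)|_{W_0}$ after rescaling.

*Proof.* Resample $Q_z$, let $B$ be as in Lemma 3, and put $v=Ju$ and $v'=J'u$. Let $\mathcal E_B$ be the energy of the edges touching $B$. Define
$$Y_B(f,f')=\mathcal E_B(f)-\mathcal E_B'(f')-\sum_{x\in B,\ y\notin B,\ x\sim y}(f-f')(y)\,\big((f+f')(y)-(f+f')(x)\big).$$
With $\zeta=(v-v')1_{B^c}$, summation by parts outside $B$ gives
$$X-X'=Y_B(v,v')-\mu\Big(\sum_{V\cap B}v^2-\sum_{V'\cap B}v'^2\Big)+\big((H-\mu)v+(H'-\mu)v',\zeta\big).$$

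Here $[u]_x\le CL$, and Lemma 3 gives $|\nabla\zeta|+\omega|\zeta|\prec\langle x-z\rangle^{-d}$. By (10), the last term is $\prec1/L$. The other terms are $\prec1$. If $z$ is farther than $C\rho$ from $D$, then $X=X'$ w.o.p.

If $f$ and $f'$ are harmonic on $V$ and $V'$, then $Y_B(f,f')$ is unchanged by adding a constant to either function, since both have zero flux. Summation by parts on an annulus shows that it is also unchanged by enlarging $B$. Hence
$$\Xi_z(e)=Y_B(e\cdot\psi,e\cdot\psi'),\qquad N_z=\#(V\setminus V')-\#(V'\setminus V)$$
define stationary fields that do not depend on $L$. They are $\prec1$ for every $L$, so they have all moments. They change sign when the two configurations are exchanged.

Suppose $t(z)\ge\rho^C$. By (6) and (8), near $B$ the function $v$ equals $\nabla\bar u(z/L)\cdot\psi$ plus a constant, up to $O_\prec(1/t(z))$. The same holds for $v'$, and $v-v'\prec1$. Therefore, for every $z$,
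$$X-X'=1_{z\in LU}\Big(\Xi_z\big(\nabla\bar u(z/L)\big)-\lambda\bar u(z/L)^2N_z\Big)+O_\prec(\langle t(z)\rangle^{-1}). \tag{16}$$

Order the cubes lexicographically, and let $\mathcal F_z$ be generated by the cubes up to $z$. The martingale differences of $X$ are $\mathbb E[X-X'\mid\mathcal F_z]$. By antisymmetry, $\mathbf M_z=\mathbb E[(\Xi_z,N_z)\mid\mathcal F_z]$ is also a field of martingale differences. It is stationary and ergodic, being an equivariant function of independent cubes.

The errors in (16) thus give orthogonal differences, of total variance $\prec\sum_{|z|\le CL}\langle t(z)\rangle^{-2}\le CL^{d-1}$. Consequently
$$L^{-d/2}(X-\mathbb EX)=L^{-d/2}\sum_{z\in LU}\mathbf F(z/L)\cdot\mathbf M_z+o_{L^2}(1),$$
where $\mathbf F=(\nabla\bar u\otimes\nabla\bar u,-\lambda\bar u^2)$ is continuous on $\overline U$.

By the ergodic theorem, the sum of the squared increments converges in $L^1$ to $\int_U\mathbb E(\mathbf F(x)\cdot\mathbf M_0)^2dx$. By the fourth moment bound, the largest increment tends to zero in $L^2$. These are the hypotheses of the martingale central limit theorem [M]. The same argument applies to linear combinations over several $\bar u$, which gives joint convergence.

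It remains to show that the variance is positive. At a maximum point of $|\bar u|$, the continuous integrand equals $\lambda^2\bar u^4\,\mathbb E\big(\mathbb E[N_0\mid\mathcal F_0]^2\big)$. Adding a point can only enlarge $V$, and $\mathbb EN_0=0$. The Mecke formula therefore gives
$$\mathbb E\big[\#(\eta\cap Q_0)\,N_0\big]\ge\alpha\int_{Q_0}\mathbb P\big(x\in V(\eta\cup\{x\})\big)\,dx=\theta>0.$$
Since $\#(\eta\cap Q_0)$ is $\mathcal F_0$-measurable, $\mathbb E[N_0\mid\mathcal F_0]$ is not identically zero. ∎

## References

- [AV1] S. Armstrong, R. Venkatraman, *Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds*, arXiv:2312.08149.
- [AV2] S. Armstrong, R. Venkatraman, *Quantitative homogenization and large-scale regularity of Poisson point clouds*, arXiv:2309.12900.
- [BFJR] P. Bella, J. Fischer, M. Josien, C. Raithel, *Boundary layer estimates in stochastic homogenization*, arXiv:2403.12911.
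- [BFK] M. Biskup, R. Fukushima, W. König, *Eigenvalue fluctuations for lattice Anderson Hamiltonians*, arXiv:1406.5268.
- [BP] E. Bae, W. Polonik, *First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds*, arXiv:2611.13623.
- [D] M. Duerinckx, *Eigenvalue fluctuations for random elliptic operators in homogenization regime*, arXiv:2104.09416.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- [KLS] C. Kenig, F. Lin, Z. Shen, *Estimates of eigenvalues and eigenfunctions in periodic homogenization*, arXiv:1209.5458.
- [LGLS] C. Li, N. García Trillos, H. Li, L. Suchan, *Central limit theorems for the eigenvalues of graph Laplacians on data clouds*, arXiv:2507.18803.
- [M] D. McLeish, *Dependent central limit theorems and invariance principles*, Ann. Probab. 2 (1974).
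- [PMT] D. Paulin, L. Mackey, J. Tropp, *Efron–Stein inequalities for random matrices*, Ann. Probab. 44 (2016); arXiv:1408.3470.
- [Pr] C. Prange, *First-order expansion for the Dirichlet eigenvalues of an elliptic system with oscillating coefficients*, arXiv:1111.2517.
- [Z] J. Zhuge, *First-order expansions for eigenvalues and eigenfunctions in periodic homogenization*, arXiv:1804.10739.
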